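\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\act}{\curvearrowright}
\newcommand{\p}{\mathcal P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ol}{\omega^{(2)}_\Gamma}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Cogrowth of confined subgroups beyond purely exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ act properly on a geodesic space with a contracting element, and let $H$ be a discrete group of isometries confined by $\Gamma$. Choi, Gekhtman, Yang and Zheng showed that the growth rate of $H$ exceeds half that of $\Gamma$ if $\Gamma$ has purely exponential growth and the confining subset is finite. We prove this for all actions of divergence type and all non-degenerate compact confining subsets, with a gap depending only on the confining subset. For an arbitrary proper action, we then find the optimal lower bound for the growth rates of confined subgroups of $\Gamma$: it is the critical exponent of the Poincar\'e series in the regular representation. This yields a necessary and sufficient condition for the strict inequality. The condition can fail, even for normal subgroups of Fuchsian groups.
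\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Throughout, $(X,d)$ is a proper geodesic metric space with a basepoint $o$, and $|g|=d(o,go)$ for $g\in\isom(X)$. The \emph{growth rate} $\omega_H$ of a discrete group $H<\isom(X)$ is the critical exponent of the Poincar\'e series
$$\p_H(s)=\sum_{h\in H}\ee^{-s|h|}.$$
The group is of \emph{divergence type} if $\p_H(\omega_H)=\infty$. This is implied by \emph{purely exponential growth}, that is, $\sharp\{h:|h|\le n\}\asymp \ee^{n\omega_H}$. An isometry $f$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$ and the balls disjoint from its image have uniformly bounded projections to it. Loxodromic isometries of hyperbolic spaces, rank-1 isometries of CAT(0) spaces and pseudo-Anosov elements on Teichm\"uller space are examples.

We fix a discrete group $\Gamma<\isom(X)$ that is not virtually cyclic, contains a contracting element and has $\omega_\Gamma<\infty$.

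\begin{defn}
A subgroup $H<\isom(X)$ is \emph{confined} by $\Gamma$, with compact \emph{confining subset} $P\subseteq \isom(X)$, if $g^{-1}Hg$ meets $P\setminus\{1\}$ for every $g\in\Gamma$. Let $E(\Gamma)$ be the group of isometries with bounded displacement on $\Gamma o$. We call $P$ \emph{non-degenerate} if $P\cap E(\Gamma)=\emptyset$.
\end{defn}

Some such condition is needed to exclude finite normal subgroups. On the Gromov, visual or reduced horofunction boundary, $E(\Gamma)$ fixes the limit set of $\Gamma$ pointwise. So a finite confining subset that meets the elliptic radical of \cite{CGYZ} trivially is non-degenerate once $1$ is removed. Infinite normal subgroups of $\Gamma$ and torsion-free discrete confined groups always have non-degenerate confining subsets (Corollary \ref{NonDeg}).

This paper is about the inequality
\begin{equation}\label{Tight}
\omega_H>\omega_\Gamma/2,
\end{equation}
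known as \emph{cogrowth tightness}. For normal subgroups it goes back to Grigorchuk \cite{Gri} in free groups. It was extended to groups of divergence type in negative curvature in \cite{Rob,Jae,MYJ}. In the presence of a contracting element, it is due to Arzhantseva--Cashen \cite{AC} under purely exponential growth, and to Coulon \cite{Cou} and Yang \cite{Y22} under divergence type.

For confined subgroups, Gekhtman--Levit \cite{GL} proved (\ref{Tight}) in rank-1 Lie groups. Choi--Gekhtman--Yang--Zheng \cite{CGYZ} proved it when $\Gamma$ has purely exponential growth and $P$ is finite. For compact $P$ they obtained the non-strict inequality under further hypotheses. Ding--Yang \cite{DY24} made the gap uniform for subgroups of $\Gamma$ when the action is statistically convex-cocompact, which is stronger than purely exponential growth. Their recent papers \cite{DY26a,DY26b} treat a different setting, namely word metrics on acylindrically hyperbolic groups, where contracting elements need not exist.

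We remove the finiteness of $P$, weaken the growth hypothesis to divergence type, and determine what happens for subgroups of $\Gamma$ when there is no growth hypothesis at all.

\subsection{Main applications}
The first application concerns quotients of bounded injectivity radius. It applies, for instance, to Gromov hyperbolic spaces and to universal covers of rank-1 manifolds.

\begin{thm}\label{MainInj}
Assume that $\Gamma$ is of divergence type. For every $D>0$ there is $\epsilon>0$ with the following property. If $H<\isom(X)$ is discrete and torsion-free, and every point of $\Gamma o$ is moved at most $D$ by a nontrivial element of $H$, then $\omega_H\ge\omega_\Gamma/2+\epsilon$.
\end{thm}

The second shows that divergence type cannot be dropped, and also that it is not necessary.

\begin{thm}\label{MainEx}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be the commutator subgroup of the free group $\mathbf F_d$, $d\ge2$, acting on the Cayley tree of $\mathbf F_d$. It is of divergence type only for $d=2$. All its nontrivial normal subgroups satisfy \emph{(\ref{Tight})} if and only if $d\le4$.
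\item Let $\Gamma<\isom(\mathbb H^2)$ be the commutator subgroup of the fundamental group of a closed orientable hyperbolic surface of genus at least $6$. Then $\omega_\Gamma=1$, and $\Gamma$ has a nontrivial normal subgroup $N$ with $\omega_N=1/2$.
\end{enumerate}
\end{thm}

We know of no earlier example of equality $\omega_N=\omega_\Gamma/2$ in the presence of a contracting element.

\subsection{Growth inequalities for confined subgroups}
Our first main theorem holds for every action as above.

\begin{thm}\label{MainDiv}
For every non-degenerate compact set $P$ there is a constant $C$ such that
$$\p_\Gamma(2\omega_H)\le C$$
for every discrete group $H<\isom(X)$ confined by $\Gamma$ with confining subset $P$. In particular $\omega_H\ge\omega_\Gamma/2$. If $\Gamma$ is of divergence type, then $\omega_H\ge\omega_\Gamma/2+\epsilon$ for some $\epsilon>0$ depending only on $P$ and the action of $\Gamma$.
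\end{thm}

\subsection{The optimal bound}
Let $K_s$ be the matrix $\big(\ee^{-sd(go,g'o)}\big)_{g,g'\in\Gamma}$, viewed as a possibly unbounded operator on $\ell^2(\Gamma)$, and put
$$\ol=\inf\{s: K_s\text{ is bounded}\}.$$
This is the exponent of the Poincar\'e series twisted by the regular representation; twisted series were studied in \cite{CDST}. Since $\p_\Gamma(2s)^{1/2}\le\|K_s\|\le\p_\Gamma(s)$, we have $\omega_\Gamma/2\le\ol\le\omega_\Gamma$.

We call $H$ \emph{uniformly discrete along $\Gamma o$} if the function
\begin{equation}\label{Mult}
m(g)=\sharp\{h\in H: d(go,hgo)\le1\}
\end{equation}
is bounded on $\Gamma$. Every subgroup of $\Gamma$ has this property.

\begin{thm}\label{MainOpt}
Let $f\in\Gamma$ be contracting. There is an integer $n_0\geq 1$ such that the following are equivalent for each $s>0$.
\begin{enumerate}
\item $K_s$ is bounded.
\item For all large multiples $n$ of $n_0$, the normal closure $N=\ncl{f^n}$ in $\Gamma$ satisfies $\p_N(s)<\infty$.
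\item Some group $H<\isom(X)$, uniformly discrete along $\Gamma o$ and confined by $\Gamma$ with a non-degenerate confining subset, satisfies $\omega_H\le s$.
\end{enumerate}
\end{thm}

\begin{cor}\label{MainCor}
Consider the confined subgroups of $\Gamma$ with a non-degenerate confining subset.
\begin{enumerate}
\item The infimum of their growth rates is $\ol$, and $\omega_{\ncl{f^n}}\to\ol$ as $n\to\infty$ along the multiples of $n_0$. The infimum is attained if and only if $K_{\ol}$ is bounded.
\item They all satisfy \emph{(\ref{Tight})} if and only if all infinite normal subgroups do, if and only if $K_{\omega_\Gamma/2}$ is unbounded.
\end{enumerate}
\end{cor}

For a hyperbolic group acting cocompactly, $\ol=\omega_\Gamma/2$. So the constant $1/2$ is sharp there, as was known for free groups \cite{Gri} and surface groups \cite{BMT}. For other actions it need not be sharp; see \S\ref{SecRD}. In \S\ref{SecDivEx} we also answer negatively the question of \cite{CGYZ} whether a confined subgroup of divergence type must have $\omega_H=\omega_\Gamma$.

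\begin{rem}
One case is not decided here. If $\Gamma$ is not of divergence type and $H$ is not uniformly discrete along $\Gamma o$ (so that $H\not<\Gamma$), we prove only the bound of Theorem \ref{MainDiv}.
\end{rem}

\subsection{Ingredients in the proofs and organization of the paper}
No boundary measures are used. In \S\ref{SecPrelim} we build half-spaces from a contracting axis. In \S\ref{SecConf} we show that a confined group moves some half-space off itself near every orbit point. This replaces the enhanced extension lemma of \cite{CGYZ}, which needs an axis moved by all elements of $P$. We then show that $m$ decreases along nested half-spaces until one of them is flipped by $H$. The word ``flip'' is borrowed from \cite{CS}, and the use of $m$ is inspired by the Margulis function of \cite{GLM}.

Theorem \ref{MainDiv} is proved in \S\ref{SecDiv}. As in \cite{Jae,AC,CGYZ}, we count elements that travel out along $w\in\Gamma$ and return along $w^{-1}$. The new point is that the Poincar\'e series of flips then reproduces itself with a factor $\p_\Gamma(2s)$.

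In \S\ref{SecL2} we prove (3)$\Rightarrow$(1) in Theorem \ref{MainOpt} by a Schur test. The test function is the one in the shadow principle of \cite{Rob,Cou,CGYZ}. In \S\ref{SecNormal} we prove (1)$\Rightarrow$(2). The argument adapts the windmills of \cite{DGO} (see also \cite{CMM,BDDKPS}), the modified projections of \cite{BBF,BBFS}, and operator norm localization \cite{CTWY}. The examples are in \S\ref{SecEx}.

\section{Preliminaries}\label{SecPrelim}

Fix a contracting element $f\in\Gamma$. Unless stated otherwise, the constants in $O(1)$, $\prec$ and $\succ$ depend only on $\Gamma\act X$, $o$ and $f$. Balls are closed. Let $V(R)$ be the least number of sets of diameter at most $1$ that cover $B(o,R)$.

\subsection{Contracting geodesics}
We use the following standard facts; see \cite[\S2]{Y19} and \cite[\S2]{ACT}. The element $f$ lies in a maximal virtually cyclic subgroup $E_f<\Gamma$, which is the stabilizer of the contracting set $A=E_fo$. The sets $gA$, $g\in\Gamma$, are called \emph{axes}. The closest point projection $\pi_Y$ to an axis $Y$ sends points and other axes to sets of uniformly bounded diameter. A geodesic whose endpoints have sufficiently distant projections to $Y$ passes uniformly close to both projections. Finally, by the Morse property, $|f^k|=|k|\tau+O(1)$ for some $\tau>0$.

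For $x,y$ points or axes other than $Y$, put $d_Y(x,y)=\operatorname{diam}(\pi_Y(x)\cup\pi_Y(y))$. This satisfies the triangle inequality. The facts above give $\theta\ge1$ such that $d_Y(x,x)\le\theta$ and
\begin{equation}\label{Dist}
\begin{aligned}
d(x,y)&\le d(x,Y)+d_Y(x,y)+d(Y,y),\\
d(x,y)&\ge d(x,Y)+d_Y(x,y)+d(Y,y)-\theta\quad\text{if } d_Y(x,y)>\theta .
\end{aligned}
\end{equation}
Consequently, for distinct axes $Y,Z$,
\begin{align}
d_Y(x,y)>\theta\ &\Longrightarrow\ d(x,Y)<d(x,y),\label{Closer}\\
d_Y(x,Z)>\theta\ &\Longrightarrow\ d_Z(x,Y)\le\theta.\label{Behr}
\end{align}
The second implication, the Behrstock inequality, follows from the first.

\subsection{Separating points}
Write $(x|z)_y=\frac12(d(x,y)+d(y,z)-d(x,z))$ and
$$\sigma_y(x,z)=\sup_{u\in X}\min\{(x|u)_y,(u|z)_y\}.$$
Taking $u=z$ gives $(x|z)_y\le\sigma_y(x,z)$. Moving one of $x,y,z$ by a distance $\delta$ changes $\sigma_y(x,z)$ by at most $\delta$.

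\begin{lem}\label{Cut}\leavevmode
\begin{enumerate}
\item If $\sigma_y(x,z)\le r$ and $(x|z)_{y'}\le r$, then $d(y,y')\le|d(x,y)-d(x,y')|+4r$.
\item Let $T$ be $\Gamma o$, or a subset of $\isom(X)o$ with mutual distances greater than $1$. The number of $y\in T$ with $\sigma_y(x,z)\le r$ and $d(x,y)$ in a given interval of length $\ell$ is $\prec_r\ell+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $(x|y')_y\le r$, then $d(y,y')\le d(x,y')-d(x,y)+2r$. Otherwise $(y'|z)_y\le r$, and
$$d(y,y')\le d(y',z)-d(y,z)+2r\le d(x,y)-d(x,y')+4r.$$
(2) By (1), the points corresponding to an interval of length $1$ have mutual distances at most $4r+1$.
\end{proof}

\subsection{Half-spaces}
Choose $t:X\to\tau\mathbb Z$ so that $f^{t(x)/\tau}o$ lies within $O(1)$ of $\pi_A(x)$. Then
$$d_A(x,y)=|t(x)-t(y)|+O(1),\qquad t(f^kx)=t(x)+k\tau+O(1),$$
and $|t(x)-t(y)|\le d(x,y)+O(1)$ by (\ref{Dist}). Fix $\lambda$ so large that $|t|<\lambda$ on $B(o,1)$, and that $|t(x)-t(y)|\ge\lambda$ implies $d_A(x,y)>\theta$.

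\begin{lem}
There is $\kappa$ such that $\sigma_o(x,z)\le\kappa$ whenever $t(x)\le j\lambda$ and $t(z)>(j+2)\lambda$ for some $j\in\{-1,1,3\}$.
\end{lem}
\begin{proof}
Let $u\in X$ and suppose that $t(u)\ge(j+1)\lambda$. By (\ref{Dist}),
$$d(x,u)\ge d(x,A)+t(u)-t(x)+d(u,A)-O(1).$$
Also $d(v,o)\le d(v,A)+|t(v)|+O(1)$ for all $v$. As $t(x)\le3\lambda$ and $t(u)\ge0$, we get $(x|u)_o=O(1)$. If $t(u)<(j+1)\lambda$, the same argument bounds $(u|z)_o$.
\end{proof}

Define the half-spaces
$$U_1=\{t>-\lambda\},\quad U_2=\{t>\lambda\},\quad U_3=\{t>3\lambda\},\quad U_4=\{t>\lambda'\},$$
where $\lambda'\ge5\lambda$ is so large that $d(o,U_4)>2\kappa$. Then $B(o,1)\subseteq U_1\setminus U_2$. For every isometry $g$ and $j\le3$,
\begin{equation}\label{Sep}
x\notin gU_j,\ z\in gU_{j+1}\quad\Longrightarrow\quad\sigma_{go}(x,z)\le\kappa .
\end{equation}
Put $\Sigma=\{w\in\Gamma: wU_1\subseteq U_3\}$, and fix a power $f_0$ of $f$ that lies in $\Sigma$.

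\begin{lem}\label{Supply}\leavevmode
\begin{enumerate}
\item There are $a_1,\dots,a_5\in\Sigma$ such that the sets $a_iU_1$ are pairwise disjoint, and $a\in\Gamma$ such that $a(X\setminus U_4)\subseteq U_4$.
\item If $q\in\isom(X)$ satisfies $qo\in U_4$ and $o\notin qU_1$, then $qU_2\subseteq U_3$.
\item $\p_\Gamma(s)\prec\sum_{w\in\Sigma}\ee^{-s|w|}$ for $0\le s\le2\omega_\Gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $b_0=1,b_1,\dots,b_5$ in distinct left cosets of $E_f$. Put $Y_i=b_iA$ and $W_i=b_i\{|t|>\mu\}$. If $\mu$ is large, every $x\in W_i$ has $d_{Y_i}(x,Y_j)>\theta$ for $j\ne i$, hence $d_{Y_j}(x,Y_i)\le\theta$. So the $W_i$ are disjoint, and $t$ is bounded on $W_1,\dots,W_5$. Take $a_i=f^kb_if^k$ and $a=f^kb_1f^{-k}$ with $k$ large.

(2) Let $z\in qU_2$. By (\ref{Sep}) we have $(o|z)_{qo}\le\kappa$, so $(qo|z)_o=|q|-(o|z)_{qo}>\kappa$. Since $qo\in U_4$, (\ref{Sep}) forces $z\in U_3$.

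(3) Given $b\in\Gamma$, choose $i$ such that $ba_iU_1$ contains neither $o$ nor $a^{-1}o$. Then choose $c\in\{1,a\}$ with $cba_io\in U_4$. By (2), $cba_if_0\in\Sigma$. This defines a map $\Gamma\to\Sigma$ that is at most $10$-to-one and changes lengths by $O(1)$.
\end{proof}

The elements $a_1,a_2$ generate a free semigroup, so $\omega_\Gamma>0$.

\part{Growth inequalities for confined subgroups}

\section{Preliminaries on confined subgroups}\label{SecConf}

\subsection{Non-degenerate confining subsets}

\begin{lem}\label{Move}
There is $R_*$ such that every isometry $p$ with $|p|>R_*$ satisfies $pa_iU_2\cap a_iU_2=\emptyset$ for at least three indices $i$. In particular $p\notin E(\Gamma)$.
\end{lem}
\begin{proof}
For at least three indices, $a_iU_1$ contains neither $po$ nor $p^{-1}o$. Suppose that $x,px\in a_iU_2$ for such an $i$. Then (\ref{Sep}) gives
$$|p|=(p^{-1}o|x)_o+(po|px)_o\le2\kappa+2|a_i|.$$
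So $R_*=2\kappa+2\max|a_i|$ works. If $pa_iU_2\cap a_iU_2=\emptyset$, the displacement of $p$ at $a_if^ko$ tends to infinity with $k$.
\end{proof}

\begin{cor}\label{NonDeg}
Every infinite normal subgroup of $\Gamma$ has a non-degenerate confining subset. If $H$ is discrete, torsion-free and confined by $\Gamma$ with confining subset $\{p:|p|\le D\}$, then $\{p: R_*+1\le|p|\le R_*+1+D\}$ is a non-degenerate confining subset for $H$.
\end{cor}
\begin{proof}
In the first case take a single element $p$ of the subgroup with $|p|>R_*$. In the second, for $1\ne p\in g^{-1}Hg$ with $|p|\le D$, the numbers $|p^k|$ tend to infinity by steps of size at most $D$.
\end{proof}

Until the end of \S\ref{SecL2}, $H$ is a discrete group confined by $\Gamma$ with a non-degenerate compact confining subset $P$.

\subsection{A branching lemma}

\begin{lem}\label{Branch}
There is $R_0\ge1$, depending on $P$ but not on $H$, with the following property. For every $g\in\Gamma$ there are $g'\in\Gamma$ and $h_g\in H$ such that
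\begin{enumerate}
\item $g'o$ and $h_gg'o$ lie within $R_0$ of $go$;
\item $g'U_1$ and $h_gg'U_1$ are disjoint subsets of $gU_3$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $p\in P$ there is $b\in\Gamma$ with $|b^{-1}pb|>R_*$, because $p\notin E(\Gamma)$. This condition is open in $p$, so $b$ can be taken from a finite set $B$. Fix $k$ so large that $f^kba_io$ and $f^kpba_io$ lie in $U_4$ for all $b\in B$, $p\in P$ and $i$.

Given $g$, choose $p\in P$ with $h_g:=gf^kpf^{-k}g^{-1}\in H$, and let $b$ correspond to $p$. Put $q_i=f^kba_i$ and $\tilde q_i=f^kpba_i$. By Lemma \ref{Move}, $q_iU_2\cap\tilde q_iU_2=\emptyset$ for at least three indices. The point $o$ lies in at most one of the sets $q_iU_1$ and in at most one of the sets $\tilde q_iU_1$. By Lemma \ref{Supply}(2), there is thus an $i$ for which $q_iU_2$ and $\tilde q_iU_2$ are disjoint subsets of $U_3$. Take $g'=gq_if_0$, so that $h_gg'=g\tilde q_if_0$.
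\end{proof}

We fix such a choice of $g'$ and $h_g$ for every $g$. A \emph{chain} is a sequence $g_0,g_1,\dots$ in $\Gamma$ with $g_j=(g_{j-1}w_j)'$ and $w_j\in\Sigma$. Writing $h_j=h_{g_{j-1}w_j}$, we have
\begin{equation}\label{Chain}
g_jU_1\sqcup h_jg_jU_1\subseteq g_{j-1}U_3,\qquad d(g_jo,h_jg_jo)\le2R_0 .
\end{equation}

\subsection{Flips}
We say that $h$ \emph{flips} $g$ if $h(X\setminus gU_2)\subseteq gU_2$. This means that $X\setminus gU_2$ is disjoint from its $h$-translate, so $h^{-1}$ flips $g$ as well. The \emph{size} of the flip is $d(go,hgo)$.

\begin{lem}\label{Flip}
If $v,hv\in gU_3$ and $h$ does not flip $g$, then $d(go,hgo)\le d(v,hv)+4\kappa$.
\end{lem}
\begin{proof}
We may assume that $g=1$. There is a point $x$ with $x,hx\notin U_2$. By (\ref{Sep}), $\sigma_o(hv,hx)\le\kappa$ and $(hv|hx)_{ho}=(v|x)_o\le\kappa$. Lemma \ref{Cut}(1) gives $|h|\le|d(hv,o)-d(v,o)|+4\kappa$.
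\end{proof}

The next lemma is where discreteness enters, through the function $m$ of (\ref{Mult}). Note that $1\le m(g)<\infty$.

\begin{lem}\label{Decay}
There is an integer $k_0$, depending on $P$ but not on $H$, with the following property. Let $g_0,\dots,g_{k_0}$ be a chain with $d(g_0o,g_jo)\le R$ for all $j$. Then either $H$ contains a flip of $g_0$ of size at most $2R+2R_0$, or $m(g_{k_0})\le m(g_0)/2$.
\end{lem}
\begin{proof}
Put $R_1=2R_0+8\kappa+1$ and $k_0=2V(R_1)$, and suppose that there is no such flip. Let $v=g_{k_0}o$ and $H_v=\{h\in H:d(v,hv)\le1\}$. Note that $H_vv\subseteq g_{k_0}U_1\subseteq g_0U_3$.

The elements of $H_v$ and the elements $h_j$ move $g_0o$ by at most $2R+2R_0$, so they do not flip $g_0$. Apply Lemma \ref{Flip} at the points $v$ and $g_jo$ respectively. It shows that they move $g_0o$ by at most $1+4\kappa$ and $2R_0+4\kappa$ respectively. Hence every element of $h_jH_v$ moves $g_0o$ by at most $R_1$.

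By (\ref{Chain}), $h_jH_vv\subseteq g_{j-1}U_1\setminus g_jU_1$. So the sets $h_jH_v$, $1\le j\le k_0$, are disjoint. At most $V(R_1)m(g_0)$ elements of $H$ move $g_0o$ by at most $R_1$. Therefore $k_0\,m(g_{k_0})\le V(R_1)m(g_0)$.
\end{proof}

\section{Cogrowth tightness of confined subgroups}\label{SecDiv}

We prove Theorem \ref{MainDiv}. If $\omega_H\ge\omega_\Gamma$, then $\p_\Gamma(2\omega_H)\le\p_\Gamma(2\omega_\Gamma)<\infty$. So assume that $\omega_H<s\le\omega_\Gamma$. For $g\in\Gamma$ put
$$\Theta(g)=\sum_{h\in H,\ h\text{ flips }g}\ee^{-sd(go,hgo)}<\infty .$$

\begin{lem}\label{Reproduce}
There is $c>0$, depending on $P$ but not on $H$ or $s$, such that for all $g\in\Gamma$,
$$\Theta(g)\ge c\sum_{w\in\Sigma}\ee^{-2s|w|}\,\Theta\big((gw)'\big).$$
\end{lem}
\begin{proof}
Let $w\in\Sigma$, $x=gw$ and $y=x'$, and let $h\in H$ flip $y$. Put $\eta=h_xh\in H$. The sets $yU_1$ and $h_xyU_1$ are disjoint and lie in $gU_3$. Hence
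$$\eta(X\setminus gU_2)\subseteq h_xh(X\setminus yU_2)\subseteq h_xyU_2\subseteq gU_2,$$
and $\eta$ flips $g$. By the triangle inequality,
$$d(go,\eta go)\le2|w|+4R_0+d(yo,hyo).$$
It remains to show that the map $(w,h)\mapsto\eta$ has fibers of size bounded in terms of $R_0$.

Put $u=go$ and $u_\pm=\eta^{\pm1}u$. The point $u$ lies outside $gU_2$, so outside both $yU_1$ and $h_xyU_1$. We saw that $u_+\in h_xyU_2$. Since $h_x^{-1}u\notin yU_2$ and $h^{-1}$ flips $y$, we have $u_-\in yU_2$. By (\ref{Sep}), applied at $y$ and at $h_xy$, the three numbers
$$\sigma_{xo}(u,u_+),\qquad\sigma_{xo}(u,u_-),\qquad\sigma_{xo}(u_+,u_-)$$
are at most $\kappa+R_0$. The identity
$$(u_+|u_-)_u=d(u,xo)-(u|u_+)_{xo}-(u|u_-)_{xo}+(u_+|u_-)_{xo}$$
then shows that $\eta$ determines $d(u,xo)$ up to $2(\kappa+R_0)$. By Lemma \ref{Cut}(2), $\eta$ determines $x$ up to boundedly many choices. Finally, $x$ and $\eta$ determine $w$ and $h$.
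\end{proof}

\begin{proof}[Proof of Theorem \ref{MainDiv}]
We claim that $c\sum_{w\in\Sigma}\ee^{-2s|w|}\le2$. If not, there is a finite set $S\subseteq\Sigma$ with $c\sum_{w\in S}\ee^{-2s|w|}\ge2$. Let $w_1,w_2,\dots$ be independent random elements of $S$, with law proportional to $\ee^{-2s|w|}$. Let $g_0=1,g_1,\dots$ be the resulting chain. Lemma \ref{Reproduce} gives $\mathbb E\,\Theta(g_{j+1})\le\frac12\mathbb E\,\Theta(g_j)$, so
\begin{equation}\label{Summable}
\mathbb E\sum_{j\ge0}\Theta(g_j)\le2\Theta(1)<\infty .
\end{equation}

On the other hand, Lemma \ref{Decay} applies to every segment $g_j,\dots,g_{j+k_0}$ with $R=k_0(\max_S|w|+R_0)$. Since $m\ge1$, the inequality $m(g_{j+k_0})\le m(g_j)/2$ cannot hold for all large $j$. So in every realization of the chain, infinitely many $g_j$ have a flip in $H$ of size at most $2R+2R_0$. For these, $\Theta(g_j)\ge\ee^{-s(2R+2R_0)}$. This contradicts (\ref{Summable}) and proves the claim.

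By Lemma \ref{Supply}(3), $\p_\Gamma(2s)\le C$ with $C$ independent of $H$ and $s$. Letting $s\searrow\omega_H$ gives $\p_\Gamma(2\omega_H)\le C$. If $\Gamma$ is of divergence type, choose $\epsilon>0$ with $\p_\Gamma(\omega_\Gamma+2\epsilon)>C$.
\end{proof}

Theorem \ref{MainInj} follows from Theorem \ref{MainDiv} and Corollary \ref{NonDeg}.

\section{The Poincar\'e series in the regular representation}\label{SecL2}

This section proves the implication (3)$\Rightarrow$(1) of Theorem \ref{MainOpt} in the following form.

\begin{thm}\label{L2}
If $m\le m_0$ on $\Gamma$, then $\|K_{\omega_H}\|$ is bounded by a constant depending only on $P$, $m_0$ and the action of $\Gamma$.
\end{thm}

We may assume that $\omega_H<s\le\omega_\Gamma+1$ and bound $\|K_s\|$ uniformly in $s$. Implied constants in this section may depend on $P$ and $m_0$.

\subsection{Uniform ping-pong sets}

\begin{lem}\label{Thick}
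There is $r\ge1$ such that for every $y\in H\Gamma o$ there is a set $F_y=\{h_1,\dots,h_5\}\subseteq H$ with the following properties.
\begin{enumerate}
\item $d(y,h_iy)\le r$ for all $i$.
\item For any $x,z,x',z'\in X$, some $h\in F_y$ satisfies $\sigma_y(x,hz)\le r$ and $\sigma_y(x',hz')\le r$.
\item The words $h_{i_1}\cdots h_{i_j}$ with $i_l\ne i_{l+1}$ send $B(y,1)$ to pairwise disjoint balls.
\end{enumerate}
\end{lem}
\begin{proof}
Given $g\in\Gamma$, consider the chain starting at $g$ with all $w_j=f_0$. By Lemma \ref{Decay}, some $g_j$ with $j\le k_0\log_2m_0$ has a flip of bounded size in $H$. As $g_jU_2\subseteq gU_2$, this element also flips $g$, with bounded size. By conjugation, the same holds for every element of $H\Gamma$.

Write $y=qo$ with $q\in H\Gamma$, and let $h_i$ be such a flip of $qa_i$. Then (1) holds. For (2), choose $i$ such that $qa_iU_1$ contains none of the four points. Then $h_iz,h_iz'\in qa_iU_2$, and (\ref{Sep}) applies. Item (3) is the ping-pong argument, since the sets $qa_iU_2$ are disjoint from each other and from $B(y,1)$.
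\end{proof}

Let $T$ be a maximal subset of $H\Gamma o$ with mutual distances greater than $1$. There is a map $\Gamma\to T$ with bounded fibers that moves each orbit point by at most $1$. So it suffices to bound the norm of the matrix $K(x,z)=\ee^{-sd(x,z)}$ on $\ell^2(T)$.

Let $k\ge20$ be an integer, to be chosen later, and put $M=4^k$ and $\ell=kr$. Implied constants do not depend on $k$. For $y\in T$, take $M$ words of length $k$ as in Lemma \ref{Thick}(3), and prolong each of them, if necessary, until it first moves $y$ by at least $\ell$. This is possible because $X$ is proper. We obtain a set $B_y\subseteq H$ of $M$ elements $b$ with $\ell\le d(y,by)\le\ell+r$, such that the points $by$ have mutual distances greater than $1$.

\subsection{Links and free pairs}
For $y,y'\in T$, write $y\to y'$ if there are $h\in F_y$ and $b\in B_y$ with
$$d(y',hby)\le1\quad\text{and}\quad\sigma_y(o,hby)\le r.$$
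In that case $|d(y,y')-\ell|\le3r$ and $\sigma_y(o,y')\le r+1$. Each $y$ has $\prec M$ successors. By Lemma \ref{Cut}(2), each $y'$ has $\prec1$ predecessors. Call $y,y'$ \emph{linked} if $y\to y'$ or $y'\to y$, and let $J$ be the adjacency matrix of this relation. The Schur test gives
\begin{equation}\label{JNorm}
\|J\|\prec\sqrt M .
\end{equation}

Call $(x,z)\in T^2$ \emph{free} if there are no linked points $y,y'$ with
$$d(x,y)+d(y,y')+d(y',z)\le d(x,z)+16r .$$
Let $K^0$ be the restriction of $K$ to free pairs. It is a symmetric matrix.

\begin{lem}\label{Free}
$\|K^0\|\prec k\,\ee^{s\ell}/M$.
\end{lem}
\begin{proof}
We apply the Schur test with the positive function $\Phi(x)=\sum_{z\in Ho}\ee^{-sd(x,z)}$, which is finite because $s>\omega_H$.

Fix $x\in T$ and consider the triples $(y,b,z)$ with $(x,y)$ free, $b\in B_y$ and $z\in Ho$. By Lemma \ref{Thick}(2), choose first $h'\in F_y$ with $\sigma_y(b^{-1}y,h'z)\le r$. Then choose $h\in F_y$ such that $\zeta=hbh'z\in Ho$ satisfies
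$$\sigma_y(x,\zeta)\le r\quad\text{and}\quad\sigma_y(o,hby)\le r.$$
Pick $y'\in T$ within $1$ of $hby$. Then $y\to y'$. Also $\sigma_{hby}(hy,\zeta)\le r$, so $\sigma_{y'}(y,\zeta)\le3r$. Moreover,
\begin{equation}\label{Zeta}
d(x,\zeta)\le d(x,y)+\ell+3r+d(y,z).
\end{equation}

We claim that each $\zeta$ comes from $\prec k$ triples. Suppose that it comes from two triples with first entries $y$ and $y_1$, and that $d(x,y_1)\ge d(x,y)+\ell+3r$. Lemma \ref{Cut}(1) for the pair $(x,\zeta)$ gives
$$d(x,y)+d(y,y_1)\le d(x,y_1)+4r .$$
Together with $(x|\zeta)_{y_1}\le r$, this implies $(y|\zeta)_{y_1}\le3r$. As $d(y,y_1)\ge\ell+3r\ge d(y,y')$, Lemma \ref{Cut}(1) for the pair $(y,\zeta)$ gives
$$d(y,y')+d(y',y_1)\le d(y,y_1)+12r .$$
Adding the two inequalities shows that $(x,y_1)$ is not free, a contradiction.

So $d(x,y)$ lies in an interval of length $\ell+3r$ determined by $\zeta$, and Lemma \ref{Cut}(2) leaves $\prec k$ choices for $y$. Given $y$, $h$ and $h'$, the same lemma applied to $\sigma_{hby}(hy,\zeta)\le r$ leaves $\prec1$ choices for $b$. Then $z$ is determined. This proves the claim.

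Summing over all triples and using (\ref{Zeta}), we get
$$M\ee^{-s(\ell+3r)}\sum_yK^0(x,y)\Phi(y)\prec k\,\Phi(x).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
If $(x,z)$ is not free, there are linked points $y,y'$ with
$$d(x,y)+d(y',z)\le d(x,z)-(\ell-19r),$$
and $\ell-19r\ge1$. Induction on $\lfloor d(x,z)\rfloor$ gives the entrywise inequality
$$K\le\sum_{j\ge0}K^0\big(\ee^{-s(\ell-19r)}JK^0\big)^j .$$
By (\ref{JNorm}) and Lemma \ref{Free}, the operator in parentheses has norm $\prec k/\sqrt M=k2^{-k}$. Fix $k$ so that this norm is at most $1/2$. Then $\|K\|\le2\|K^0\|$ is bounded independently of $s$. Let $s\searrow\omega_H$ and use monotone convergence.
\end{proof}

\part{Sharpness of the bounds}

\section{Normal closures of large powers}\label{SecNormal}

Choose $n_0$ so that $\langle f^{n_0}\rangle$ is normal in $E_f$, and let $n$ be a multiple of $n_0$. Put $L=n\tau$ and $N=\ncl{f^n}$. For an axis $Y=gA$, the group $R_Y=g\langle f^n\rangle g^{-1}$ depends only on $Y$. After enlarging $\theta$ independently of $n$, the following holds for points or axes $x,y$ other than $Y$:
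\begin{equation}\label{Rot}
d_Y(x,\rho x)\ge L-\theta\ \text{ for }1\ne\rho\in R_Y,\qquad\min_{\rho\in R_Y}d_Y(x,\rho y)\le L/2+\theta .
\end{equation}
We assume that $L\ge1000\,\theta$. By (\ref{Dist}) and (\ref{Rot}),
\begin{equation}\label{Half}
d(x,y)=\min_{\rho\in R_Y}d(x,\rho y)\quad\Longrightarrow\quad d_Y(x,y)\le L/2+2\theta .
\end{equation}
Distances between subsets of $\Gamma o$ lie in the discrete set $\{|g|:g\in\Gamma\}$, so all the minima used below are attained.

\subsection{A Greendlinger lemma}
We need a version of the Greendlinger lemma for rotating families \cite{DGO} with a constant close to $L$, and we give a direct proof.

\begin{lem}\label{Green}
For any distinct $q,q'\in No$ there is an axis $Y$ with $d_Y(q,q')\ge0.9L$.
\end{lem}
\begin{proof}
Put $Y_1=A$. Given $Y_1,\dots,Y_k$, let $N_k=\langle R_{Y_1},\dots,R_{Y_k}\rangle$ and $\mathcal W_k=N_k\{Y_1,\dots,Y_k\}$. Let $Y_{k+1}$ be an axis outside $\mathcal W_k$ that is closest to $o$, and stop if there is none. Only finitely many axes meet a ball, so the $\mathcal W_k$ exhaust the axes and the $N_k$ exhaust $N$. By construction, $R_Y\subseteq N_k$ for $Y\in\mathcal W_k$, and
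\begin{equation}\label{Greedy}
d(N_ko,Y)\le d(o,Y_k)\le d(N_ko,Z)\qquad\text{for }Y\in\mathcal W_k,\ Z\notin\mathcal W_k .
\end{equation}
We prove by induction the statement
\begin{itemize}
\item[$(G_k)$] for distinct $q,q'\in N_ko$, some $Y\in\mathcal W_k$ has $d_Y(q,q')\ge0.9L$.
\end{itemize}
The case $k=1$ is (\ref{Rot}). Assume $(G_k)$ and put $Z=Y_{k+1}$.

\smallskip
\textbf{Step 1.} \emph{The projection of $N_ko$ to $Z$ has diameter at most $8\theta$.}
Let $x\in N_ko$ be closest to $Z$. Every point of $N_ko$ lies on an axis in $\mathcal W_k$, so it suffices to show that $d_Z(x,Y_0)\le4\theta$ for each $Y_0\in\mathcal W_k$.

Among $Y_0$ and the axes $Y\in\mathcal W_k\setminus\{Y_0\}$ with $d_Y(Z,Y_0)>2\theta$, let $Y$ be one closest to $Z$. Then $d_Z(Y,Y_0)\le\theta$ by (\ref{Behr}). We claim that
\begin{equation}\label{First}
d_{Y'}(Z,Y)\le3\theta\qquad\text{for all }Y'\in\mathcal W_k\setminus\{Y\}.
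\end{equation}
Otherwise $Y'$ is closer to $Z$ than $Y$ is, so $Y'\ne Y_0$ and $d_{Y'}(Z,Y_0)\le2\theta$. Hence $Y\ne Y_0$ and $d_{Y'}(Y,Y_0)>\theta$. Two applications of (\ref{Behr}) give $d_Y(Z,Y_0)\le d_Y(Z,Y')+d_Y(Y',Y_0)\le2\theta$, contrary to the choice of $Y$.

Let $y\in N_ko$ be closest to $Y$. By (\ref{Rot}) we may assume that $d_Y(y,Z)\le L/2+\theta$. By (\ref{Greedy}) we have $d(y,Y)\le d(y,Z)$, so $d_Z(y,Y)\le\theta$ by (\ref{Closer}). If $x=y$ we are done. Otherwise $(G_k)$ gives $Y'\in\mathcal W_k$ with $d_{Y'}(x,y)\ge0.9L$.

If $Y'=Y$, then $d_Y(x,Z)>\theta$, so $d_Z(x,Y)\le\theta$ and we are done. If $Y'\ne Y$, then (\ref{First}) gives
$$0.9L\le d_{Y'}(x,Z)+3\theta+d_{Y'}(y,Y).$$
By (\ref{Half}), both projection terms are at most $L/2+2\theta$, so both exceed $\theta$. The first then gives $d_Z(x,Y')\le\theta$. The second gives $d(y,Y')<d(y,Y)\le d(y,Z)$, hence $d_Z(y,Y')\le\theta$. Passing through $x,Y',y,Y,Y_0$, we get $d_Z(x,Y_0)\le4\theta$.

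\smallskip
\textbf{Step 2.} \emph{$(G_{k+1})$ holds.}
We may take $q=o$ and $q'=go$ with $g\in N_{k+1}\setminus N_k$. Write $g=g_0\rho_1g_1\cdots\rho_jg_j$ with $g_i\in N_k$, $\rho_i\in R_Z$ and $j$ minimal. Then all $\rho_i\ne1$. Also $g_iZ\ne Z$ for $0<i<j$, since otherwise $g_i$ normalizes $R_Z$ and we could merge $\rho_i$ with $\rho_{i+1}$.

Let $h\in N_k$ with $hZ\ne Z$. Then $d(ho,hZ)=d(o,Z)\le d(ho,Z)$ by the choice of $Z$. So $d_Z(ho,hZ)\le\theta$, and Step 1 gives $d_Z(o,hZ)\le9\theta$.

Put $Z_0=o$, $Z_{j+1}=go$ and $Z_i=g_0\rho_1\cdots\rho_{i-1}g_{i-1}Z$ for $1\le i\le j$. Then
$$d_{Z_i}(Z_{i-1},Z_{i+1})=d_Z(g_{i-1}^{-1}Z,\rho_ig_iZ)\ge L-19\theta,$$
where $g_0^{-1}Z$ and $g_jZ$ are to be read as $g_0^{-1}o$ and $g_jo$. By descending induction on $i$ and (\ref{Behr}), we get $d_{Z_i}(Z_{i+1},go)\le\theta$ and $d_{Z_i}(Z_{i-1},go)\ge L-20\theta$. For $i=1$ this is the required bound.
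\end{proof}

\subsection{Modified projections}
As in \cite{BBF,BBFS}, we perturb $d_Y$ so that certain coarse equalities become exact. For an axis $Y$, let $\sim_Y$ be the equivalence relation on $X$ generated by the following rule: $x\sim_Yx'$ if some axis $Z\ne Y$ has $d_Z(x,Y)>4\theta$ and $d_Z(x',Y)>4\theta$.

\begin{lem}
If $x\sim_Yx'$, then $d_Y(x,x')\le2\theta$.
\end{lem}
\begin{proof}
Take a sequence $x_0,\dots,x_k$ in which $x_{i-1}$ and $x_i$ are related through an axis $Z_i$. By shortening it, we may assume that the $Z_i$ are distinct. We show by induction on $k$ that $d_W(x_0,x_k)\le2\theta$ for every axis $W\notin\{Z_1,\dots,Z_k\}$ with $d_{Z_i}(W,Y)\le\theta$ for all $i$. The lemma is the case $W=Y$.

The case $k=0$ is trivial. For $k\geq 1$, let $Z_j$ be closest to $Y$. By (\ref{Closer}), $d_{Z_i}(Z_j,Y)\le\theta$ for $i\ne j$. By induction, $d_{Z_j}(x_0,x_{j-1})\le2\theta$ and $d_{Z_j}(x_j,x_k)\le2\theta$. Hence $d_{Z_j}(x_0,W)>\theta$ and $d_{Z_j}(x_k,W)>\theta$. Now (\ref{Behr}) gives $d_W(x_0,Z_j)\le\theta$ and $d_W(x_k,Z_j)\le\theta$.
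\end{proof}

Let $\tilde d_Y(x,y)$ be the supremum of $d_Y(x_1,y_1)$ over $x_1\sim_Yx$ and $y_1\sim_Yy$. This definition is $\Gamma$-equivariant, and $d_Y\le\tilde d_Y\le d_Y+4\theta$.

We also record how large projections are ordered. Suppose that $Y\ne Z$, that $d_Y(x,q)$ and $d_Z(x,q)$ exceed $2\theta$, and that $d(x,Y)\le d(x,Z)$. Then $d_Z(x,Y)\le\theta$, so $d_Z(q,Y)>\theta$ and $d_Y(q,Z)\le\theta$. Therefore
\begin{equation}\label{Order}
d_Y(x,Z)\ge d_Y(x,q)-\theta\quad\text{and}\quad d(x,Y)<d(x,Z).
\end{equation}

\subsection{Gates}
Let $x\in\Gamma o$. A point $q\in No$ is a \emph{target} of $x$ if $d_Y(x,q)\le0.6L$ for all axes $Y$. By (\ref{Half}), a closest point of $No$ to $x$ is a target. For $\mu\in\{0.1L,0.2L\}$ put
$$\mathcal C_\mu(x,q)=\{Y:\tilde d_Y(x,q)\ge\mu\}.$$
The \emph{gate} $\gamma_\mu(x)$ is the member of $\mathcal C_\mu(x,q)$ closest to $x$, which is unique by (\ref{Order}). If this set is empty, we put $\gamma_\mu(x)=q$.

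\begin{lem}\label{Gate}\leavevmode
\begin{enumerate}
\item $\gamma_\mu(x)$ does not depend on the target. Thus $\gamma_\mu$ is $N$-equivariant.
\item If $x,x'\in\Gamma o$ and $d_Y(x,x')\le0.01L$ for all $Y$, then $\gamma_\mu(x)=\gamma_\mu(x')$ for at least one of the two values of $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $q\ne q'$ be targets. Lemma \ref{Green} gives $Z$ with $d_Z(q,q')\ge0.9L$. Then $d_Z(x,q)$ and $d_Z(x,q')$ are at least $0.3L$, so $Z$ lies in both $\mathcal C_\mu(x,q)$ and $\mathcal C_\mu(x,q')$. If $Y\ne Z$ and $d(x,Y)\le d(x,Z)$, then $d_Z(x,Y)\le\theta$. Hence $q\sim_Yq'$ and $\tilde d_Y(x,q)=\tilde d_Y(x,q')$. So the two sets have the same closest member.

(2) A closest point $q\in No$ to $x$ is a target of both $x$ and $x'$. The set $\mathcal D=\{Y:d_Y(x,q)\ge0.05L\}$ contains $\mathcal C_\mu(x,q)$ and $\mathcal C_\mu(x',q)$. Order it by distance from $x$. If $Y$ precedes $Z$ in $\mathcal D$, then (\ref{Order}) shows that $d_Y(x,Z)$ and $d_Y(x',Z)$ exceed $4\theta$. So $x\sim_Zx'$ and $d(x',Y)<d(x',Z)$.

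Thus distance from $x'$ defines the same order, and $\tilde d_Z(x,q)=\tilde d_Z(x',q)$ for every $Z\in\mathcal D$ except possibly the first. For the first, the two numbers differ by at most $0.01L+4\theta<0.1L$. Hence $\mathcal C_\mu(x,q)=\mathcal C_\mu(x',q)$ for at least one value of $\mu$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{MainOpt}}
For a function $\phi\ge0$ on $\Gamma$ and a subgroup $Q<\Gamma$, let $\|\phi\|_{Q\backslash\Gamma}$ be the norm of the operator $u\mapsto\sum_b\phi(b)u(\,\cdot\,b)$ on $\ell^2(Q\backslash\Gamma)$. It is monotone in $\phi$, submultiplicative under convolution, and at most $\sum_b\phi(b)$. If $Q$ is amenable, then $\|\phi\|_{Q\backslash\Gamma}\le\|\phi\|_\Gamma$, because $\ell^2(Q\backslash\Gamma)$ is weakly contained in the regular representation \cite[Appendices F and G]{BHV}.

Let $S$ be the set of $b\in\Gamma$ with $d_Y(o,bo)\le0.01L$ for all axes $Y$.

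\begin{lem}\label{Local}
If $\phi\ge0$ is supported on $S$, then $\|\phi\|_{N\backslash\Gamma}\le2\|\phi\|_\Gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{Gate}, the operator is dominated entrywise by the sum over $\mu$ of the operators
$$(T_\mu u)(Ng)=\sum_{b:\ \gamma_\mu(gbo)=\gamma_\mu(go)}\phi(b)\,u(Ngb).$$
Fix $\mu$ and choose one gate $\gamma$ from each $N$-orbit of gates. Let $N_\gamma$ be its stabilizer in $N$, and let $\Omega_\gamma=\{g:\gamma_\mu(go)=\gamma\}$. Then $N\backslash\Gamma$ is the disjoint union of the sets $N_\gamma\backslash\Omega_\gamma$, and $T_\mu$ is block diagonal for this partition. Each block is a compression of the operator defined by $\phi$ on $\ell^2(N_\gamma\backslash\Gamma)$. The group $N_\gamma$ stabilizes an axis or a point, so it is virtually cyclic or finite. Hence $\|T_\mu\|\le\|\phi\|_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainOpt}]
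(2)$\Rightarrow$(3) follows from Corollary \ref{NonDeg}, and (3)$\Rightarrow$(1) from Theorem \ref{L2}.

Assume (1). Put $k_s(g)=\ee^{-s|g|}$, so that $\|k_s\|_\Gamma=\|K_s\|<\infty$. Let $\phi$ be the restriction of $k_s$ to $S$. Let $\psi$ be the restriction of $\ee^{s\theta}k_s$ to $\{b\in E_f:|b|\ge0.01L-2\theta\}$.

If $g\notin S$, choose $Y$ with $d_Y(o,go)>0.01L$. Write $g=g_1bg_2$ with $Y=g_1A$, $b\in E_f$, $g_1o\in\pi_Y(o)$ and $g_1bo\in\pi_Y(go)$. Then $|b|\ge0.01L-2\theta\geq 8\theta$, and (\ref{Dist}) gives $|g_1|+|b|+|g_2|\le|g|+\theta$. So $k_s(g)\le k_s(g_1)\psi(b)k_s(g_2)$, and $g_1,g_2$ are shorter than $g$ by at least $1$. By induction on length,
$$k_s\le\sum_{j\ge0}\phi*(\psi*\phi)^{*j}.$$
The orbit of $E_f$ has linear growth, so $\sum_b\psi(b)\to0$ as $n\to\infty$. For large $n$ we thus have $2\|K_s\|\sum_b\psi(b)<1$, and Lemma \ref{Local} gives $\|k_s\|_{N\backslash\Gamma}<\infty$. Since $\p_N(s)$ is a diagonal entry of this operator, (2) follows.
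\end{proof}

Corollary \ref{MainCor} follows by applying the theorem for $s\ge\ol$, for $s<\ol$, and for $s=\omega_\Gamma/2$.

\section{Examples}\label{SecEx}

\subsection{Commutator subgroups of free groups}
Let $\Gamma=[\mathbf F_d,\mathbf F_d]$ and $q=2d-1$. Write $[x]\in\mathbb Z^d$ for the abelianization of $x\in\mathbf F_d$, and put
$$p_k(v)=q^{-k}\,\sharp\{x:|x|=k,\ [x]=v\}.$$
Sharp's local limit theorem \cite{Sha} gives a Gaussian asymptotic for $k^{d/2}(p_k(v)+p_{k+1}(v))$, uniformly in $v$. We use only its consequence that, for some $k_1\geq1$,
\begin{equation}\label{LLT}
\begin{aligned}
p_k(v)&\prec(k+1)^{-d/2}&&\text{for all }k,v,\\
p_k(v)+p_{k+1}(v)&\succ k^{-d/2}&&\text{for }k\ge\max\{k_1,\|v\|^2\}.
\end{aligned}
\end{equation}
In particular $\omega_\Gamma=\log q$, and $\Gamma$ is of divergence type exactly when $d=2$.

\begin{proof}[Proof of Theorem \ref{MainEx}(1)]
By Corollary \ref{MainCor}, we must show that $K=K_{\omega_\Gamma/2}$ is bounded if and only if $d\ge5$. For a function $u$ on $\Gamma$ and $z\in\mathbf F_d$, define
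$$\mathcal Tu(z)=\sum_{x\in\Gamma,\ z\text{ a prefix of }x}q^{-(|x|-|z|)/2}u(x).$$
Summing a geometric series over common prefixes gives $K\le\mathcal T^*\mathcal T\le\frac q{q-1}K$ entrywise. So it suffices to decide when $\mathcal T:\ell^2(\Gamma)\to\ell^2(\mathbf F_d)$ is bounded.

Let $\mathcal T_k$ be the part of $\mathcal T$ with $|x|-|z|=k$. Its rows have disjoint supports, and row $z$ has squared norm at most $p_k(-[z])$. So $\|\mathcal T_k\|\prec(k+1)^{-d/4}$, which is summable for $d\ge5$.

Now let $d\le4$. Put $u_n(x)=q^{-|x|/2}$ for $x\in\Gamma$ with $n\le|x|\le4n$, and $u_n=0$ elsewhere. Then $\|u_n\|^2\prec n^{1-d/2}$. Let $n\le|z|\le2n$, and suppose that $v=[z]$ satisfies $k_1\le\|v\|^2\le n/2$. For every $y$ with $[y]=-v$, there is a commutator $c$ of length $4$ such that $zcy\in\Gamma$ is a reduced word. So for large $n$, (\ref{LLT}) gives
$$\mathcal Tu_n(z)\succ q^{-|z|/2}\sum_{k\le n+1}p_k(-v)\succ q^{-|z|/2}\|v\|^{2-d}.$$
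Summing the squares over $z$ and using (\ref{LLT}) again, we obtain
$$\|\mathcal Tu_n\|^2\succ n^{1-d/2}\sum_{k_1\le\|v\|^2\le n/2}\|v\|^{4-2d}.$$
For $d\le4$ the last sum tends to infinity with $n$, so $\mathcal T$ is unbounded.
\end{proof}

\subsection{Hyperbolic groups and Fuchsian groups}\label{SecRD}
Suppose that $\Gamma$ lies in a hyperbolic group acting properly and cocompactly on $X$. Haagerup's inequality for hyperbolic groups \cite{Jol,dlH} (see also \cite{OR}) states that $\|\phi\|_\Gamma\prec n^{3/2}\|\phi\|_{\ell^2}$ if $\phi$ is supported on $\{g:|g|\le n\}$ and $n\geq1$. Splitting $k_s$ over annuli, we get
\begin{equation}\label{RD}
\|K_s\|\prec_s\sum_{n\ge1}n^{3/2}\ee^{-sn}\,\sharp\{g\in\Gamma:|g|\le n\}^{1/2}.
\end{equation}
Hence $\ol=\omega_\Gamma/2$, and $\omega_{\ncl{f^n}}\to\omega_\Gamma/2$ along the multiples of $n_0$.

\begin{proof}[Proof of Theorem \ref{MainEx}(2)]
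Let $\gamma$ be the genus. By Pollicott--Sharp \cite{PS}, $\sharp\{g\in\Gamma:|g|\le n\}\sim C\ee^nn^{-\gamma}$ for some $C>0$. So $\omega_\Gamma=1$, and (\ref{RD}) gives $\|K_{1/2}\|\prec\sum_nn^{(3-\gamma)/2}<\infty$. By Corollary \ref{MainCor} and Theorem \ref{MainOpt}, $\omega_{\ncl{f^n}}=1/2$ for all large multiples $n$ of $n_0$.
\end{proof}

In general $\ol$ can exceed $\omega_\Gamma/2$. If $Q<\Gamma$ is amenable, the compression of $K_s$ to $\ell^2(Q)$ has norm $\p_Q(s)$, so $\ol\ge\omega_Q$. A non-elementary finitely generated Fuchsian group of infinite covolume with a cusp therefore has $\ol\ge1/2>\omega_\Gamma/2$.

\subsection{A confined subgroup of divergence type}\label{SecDivEx}

\begin{prop}
The free group $\Gamma=\langle x_1,x_2,x_3,x_4\rangle$, acting on its Cayley tree, has a confined subgroup $H$ of divergence type with $\omega_H<\omega_\Gamma$.
\end{prop}
\begin{proof}
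Let $H$ be generated by $x_1$, $x_2$ and all conjugates of $x_4$. It is confined, with confining subset $\{x_4\}$. Its Schreier graph is a tree in which the root has degree $2$ and all other vertices have degree $6$, with three loops added at the root and one loop at every other vertex.

The function $3^{-\operatorname{dist}(\mathrm{root},\cdot)}$ is a positive $\ell^2$ eigenfunction of the adjacency operator $\mathcal A$, with eigenvalue $20/3$. So $\|\mathcal A\|=20/3$, and the spectral measure of the root $\delta$ has an atom there. The cogrowth formula \cite{Gri} reads
$$\sum_{h\in H}z^{|h|}=(1-z^2)\big\langle(1-z\mathcal A+7z^2)^{-1}\delta,\delta\big\rangle .$$
Let $z_0=3/(10+\sqrt{37})$ be the smaller root of $1-\frac{20}3z+7z^2$. The right side is analytic along $[0,z_0)$ and tends to infinity at $z_0$. By Pringsheim's theorem, the series has radius of convergence $z_0$ and diverges there. Thus $H$ is of divergence type and $\omega_H=\log\frac{10+\sqrt{37}}3<\log7=\omega_\Gamma$.
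\end{proof}

\end{document}
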